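\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\def\A{{\rm A}} \def\S{{\rm S}} \def\M{{\rm M}} \def\O{{\rm O}}
\def\Aut{{\sf Aut}} \def\Out{{\sf Out}} \def\soc{{\sf soc}}
\def\Sym{{\sf Sym}} \def\End{{\sf End}}
\def\Ga{{\it\Gamma}} \def\Ome{{\it\Omega}}
\def\POmega{{\rm P\Omega}} \def\Sp{{\rm Sp}} \def\PSp{{\rm PSp}} \def\Sz{{\rm Sz}}
\def\PSL{{\rm PSL}} \def\PSU{{\rm PSU}} \def\PGL{{\rm PGL}}
\def\GL{{\rm GL}} \def\GU{{\rm GU}} \def\AGL{{\rm AGL}}
\def\l{\langle} \def\r{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\begin{document}

\title[$s$-arc-transitive digraphs]
{Vertex-primitive $s$-arc-transitive digraphs: the sharp bound for alternating groups and an absolute bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

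\begin{abstract}
We prove that no $G$-vertex-primitive digraph is $(G,2)$-arc-transitive when $G$ is almost simple with alternating socle. This replaces the known bound $s\le2$ for these groups by the optimal bound $s\le 1$. We also prove that $s$ is bounded by an absolute constant for all finite vertex-primitive $s$-arc-transitive digraphs other than directed cycles, which answers a question of Giudici, Li and Xia.
\end{abstract}

\keywords{upper bound, $s$-arc-transitive digraph, vertex-primitive, alternating group, group factorization}
\maketitle

\section{Introduction}

A {\it digraph} $\Ga$ consists of a finite set $V\Ga$ and a nonempty, irreflexive and antisymmetric relation $\to$ on it. An {\it $s$-arc} is a sequence of vertices $v_0\to v_1\to\cdots\to v_s$. Given $G\le\Aut\Ga$, the digraph is {\it $(G,s)$-arc-transitive} if $G$ has a single orbit on $s$-arcs, and {\it $G$-vertex-primitive} if $G$ is primitive on $V\Ga$. We omit $G$ from these terms when $G=\Aut\Ga$.

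For undirected graphs of valency at least three, $s$-arc-transitivity forces $s\le7$ by a theorem of Weiss \cite{Weiss}. For digraphs there is no such bound, as Praeger \cite{Praeger89} showed, but her examples are imprimitive. Apart from directed cycles, the first vertex-primitive examples with $s=2$ were found by Giudici, Li and Xia \cite{GLX17}, and none is known with $s=3$. The following question was raised in \cite{GLX17,GX18}.

\vskip0.1in
\noindent{\bf Question A.} Is $s$ bounded for the vertex-primitive $s$-arc-transitive digraphs other than directed cycles?
\vskip0.1in

Giudici and Xia \cite[Corollary 1.6]{GX18} reduced the question to almost simple groups. For alternating and symmetric groups, the bound $s\le2$ is the main theorem of the preprint of Pan, Wu and Yin \cite{PWY}. Their published version leaves one case open, and the proof was completed by Chen, Chen, Giudici, Li, Praeger and Xia \cite{CCGLPX}. The latter paper also shows that $s=2$ is possible for only two kinds of vertex stabilizer, and leaves open whether it ever occurs. Our first result is that it does not.

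\begin{theorem}\label{Thm-1}
Let $\Ga$ be a $G$-vertex-primitive $(G,s)$-arc-transitive digraph, where $G$ is almost simple with socle $\A_n$. Then $s\le1$.
\end{theorem}

This is best possible, since there are infinitely many examples with $s=1$, see \cite[Remark 1.4]{CCGLPX}.

The bound $s\le 2$ is also known for linear groups \cite{GLX19}, symplectic groups \cite{CGP-Sp}, exceptional groups of Lie type \cite{CGP-Sz,CY,YC}, and Cayley digraphs \cite{LSWX}. The unitary and orthogonal groups have remained as the obstacle to Question A. Our second result answers the question.

\begin{theorem}\label{Thm-2}
There is an absolute constant $C$ such that $s\le C$ for every vertex-primitive $s$-arc-transitive digraph that is not a directed cycle.
\end{theorem}

We do not compute $C$. In particular, the conjecture that one can take $C=2$ (see \cite{PWY}) is not proved here. Both theorems depend on the classification of finite simple groups.

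The paper is arranged as follows. Section 2 collects preliminary results, including the reduction of Theorem~\ref{Thm-1} to parts (a) and (b) of Theorem~\ref{Reduction}. These parts are excluded in Sections 3 and 4. In both of them the vertex stabilizer can be a product of two proper subgroups that are conjugate in $\S_n$, and the contradiction then comes from the signs of certain permutations. Section 5 treats groups of Lie type and proves Theorem~\ref{Thm-2}.

\section{Preliminaries}

For a group $X$, a positive integer $n$ and a prime $r$, we write $\pi(X)$ for the set of primes dividing $|X|$, $\soc(X)$ for the socle, $X^\infty$ for the last term of the derived series, and $n_r$ for the $r$-part of $n$. Legendre's formula gives $(n!)_r<r^{n/(r-1)}$. Primitive prime divisors are supplied by Zsigmondy's theorem, and facts about individual small simple groups are taken from \cite{Atlas}.

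\begin{theorem}[{\cite[Theorem 1.3]{CCGLPX}}]\label{Reduction}
Let $\Ga$ be a $G$-vertex-primitive $(G,2)$-arc-transitive digraph, where $G$ is almost simple with socle $\A_n$, and let $v\in V\Ga$. Then $G=\A_n$ or $\S_n$, the group $G_v$ is primitive on the $n$ points, and one of the following holds:
\begin{itemize}
\item[(a)] $G_v$ is almost simple with socle $\Sp_4(2^f)$, $f\ge2$, or $\POmega_8^+(q)$;
\item[(b)] $G_v=(T^k.(\Out(T)\times\S_k))\cap G$, with $T$ nonabelian simple, $k\ge2$ and $n=|T|^{k-1}$.
\end{itemize}
\end{theorem}

The next lemma gathers \cite[Lemma 2.2]{GX18}, an observation from \cite[Section 2]{PWY}, and \cite[Lemma 2.14 and Corollary 3.4]{GLX19}.

\begin{lemma}\label{Basic}
Let $\Ga$ be a connected $(G,s)$-arc-transitive digraph of valency $d$, where $s\ge2$ and $G$ is vertex-transitive. Let $v_0\to\cdots\to v_s$ be an $s$-arc.
\begin{itemize}
\item[(i)] $G_{v_1\dots v_i}=G_{v_0\dots v_i}G_{v_1\dots v_{i+1}}$ for $1\le i<s$.
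\item[(ii)] $|G_{v_0}:G_{v_0\dots v_i}|=d^i$ for $i\le s$. In particular, $d^s$ divides $|G_{v_0}|$.
\item[(iii)] If $g\in G$ and $v_0^g=v_1$, then $G=\l G_{v_0},g\r$, and $g$ normalizes no nontrivial normal subgroup of $G_{v_0}$.
\item[(iv)] If $G_{v_0}$ is almost simple with socle $T$, then $s=2$ and $G_{v_0v_1}$ is almost simple with socle $S$, where $(T,S)$ is one of
\begin{equation}\label{Pairs}
(\A_6,\A_5),\quad(\M_{12},\M_{11}),\quad(\Sp_4(2^f),\Sp_2(4^f))\ (f\ge 2),\quad(\POmega_8^+(q),\Omega_7(q)).
\end{equation}
\end{itemize}
\end{lemma}

For the first three pairs in \eqref{Pairs}, $T$ has two classes of subgroups isomorphic to $S$, and they are fused in $\Aut(T)$. For the last pair there are $3(2,q-1)$ classes, and they are already fused in the derived group $\Aut(T)'$, see \cite{Kleidman}.

\begin{lemma}\label{Orbit}
Let $H=AB$ act on a set. If $A$ and $B$ each fix a point of the same $H$-orbit, then that orbit has length one.
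\end{lemma}

\begin{proof}
Let $A$ fix $\alpha$ and let $B$ fix $\beta=\alpha^{ab}$, where $a\in A$ and $b\in B$. Then $\alpha=\beta^{b^{-1}}=\beta$, and this point is fixed by $AB$.
\end{proof}

\begin{lemma}[{\cite[Lemmas 2.3 and 2.5]{GLX19}}]\label{Sym}
Let $XY$ be a factorization of $\A_k$ or $\S_k$, where $k\ge3$. Then $X$ or $Y$ is transitive. If $k\ge7$ and $X,Y$ have the same set of nonabelian composition factors, then both contain $\A_k$.
\end{lemma}

\begin{proposition}\label{Primes}
Let $T$ be a nonabelian simple group.
\begin{itemize}
\item[(i)] $|\Out(T)|_r<|T|_r$ for each $r\in\pi(T)$.
\item[(ii)] Let $X<T$ with $\pi(X)=\pi(T)$. Then $X$ has a composition factor $S$ such that $\pi(S)=\pi(T)$ and the largest prime in $\pi(T)$ does not divide $|X|/|S|$.
\item[(iii)] If $T$ in {\rm(ii)} is of Lie type then, with finitely many exceptions, $T$ is $\PSp_{2m}(q)$, $\Omega_{2m+1}(q)$ or $\POmega^+_{2m}(q)$ with $m$ even, and $q^{m-1}(q^m-1)/(2,q-1)$ divides $|T:X|$.
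\item[(iv)] Let $X,Y\le\Aut(T)$, neither containing $T$, with $T\subseteq XY$. If $X$ and $Y$ have a common composition factor $S$ with $\pi(S)=\pi(T)$, then $(T,S)$ is in \eqref{Pairs} and $X^\infty\cong Y^\infty\cong S$.
\end{itemize}
\end{proposition}

Part (i) is \cite[Lemma 3.1]{LNTT}. Parts (ii) and (iii) are read off from \cite[Corollary 5]{LPS2000}, whose table is reproduced in \cite{PWY}. For (iv), note that $T\subseteq XY$ gives the factorization
\begin{equation}\label{Reduced}
L=(X\cap L)(Y\cap L),\qquad\text{where }L=XT\cap YT=(X\cap L)T=(Y\cap L)T.
\end{equation}
Both factors have order divisible by all primes in $\pi(T)$, so (iv) is read off from the list of full factorizations in \cite[Theorem 1.1]{BP98}.

We end this section with a criterion for a normal subgroup to be unique of its isomorphism type.

\begin{lemma}\label{Unique}
Let $N\lhd H$ be a central product of $t$ quasisimple groups, each with simple quotient $S$. Let $H_0$ be the kernel of the action of $H$ on these components. If $S$ is not a section of $H_0/N$, then $N$ is the only subgroup of $H$ isomorphic to $N$.
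\end{lemma}

\begin{proof}
Let $N\cong M\le H$, and suppose that exactly $j>0$ components of $M$ are not contained in $N$. Let $M_1$ be their product. The images of the other $t-j$ components in $N/Z(N)\cong S^t$ project trivially or surjectively to each coordinate. They commute, so their supports are disjoint. Hence at least $t-2j$ of them have support of size one, and are components of $N$. These are centralized by $M_1$, so $M_1$ moves at most $2j$ components of $N$. By hypothesis $M_1\cap H_0\le Z(M_1)$. Thus $|S|^j$ divides $(2j)!$, contrary to Legendre's formula for an odd prime in $\pi(S)$.
\end{proof}

\section{Subgroups $(a)$}

In this section and the next we assume the following, and seek a contradiction.

\begin{hypothesis}\label{Hypo}
Let $\Ga$ be a $G$-vertex-primitive $(G,2)$-arc-transitive digraph, where $G=\A_n$ or $\S_n$ acts naturally on a set $\Ome$. Take a $2$-arc $u\to v\to w$ and $g\in G$ with $(u,v)^g=(v,w)$. Put
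\[H=G_v,\quad A=G_{uv},\quad B=G_{vw},\quad N=\soc(H),\quad W=N_{\Sym(\Ome)}(N).\]
\end{hypothesis}

Then $H=AB$, $B=A^g$ and $H=W\cap G$. In particular, $g\notin W$, and $H$ contains all even elements of $W$. Reversing the arcs interchanges the roles of $A$ and $B$.

In this section $H$ satisfies part (a) of Theorem~\ref{Reduction}. Write $T=N$, $X=\soc(A)$ and $Y=\soc(B)=X^g$, and let $K$ be a point stabilizer of $T$ on $\Ome$. Since $T$ has trivial centralizer in $\Sym(\Ome)$, the group $W$ is the stabilizer in $\Aut(T)$ of the $T$-class of $K$. The pair $(T,X)$ is in \eqref{Pairs}, and by Lemma~\ref{Orbit}, $X$ and $Y$ are not conjugate in $H$.

The following computation will also be used in Section 4.

\begin{lemma}\label{Sign}
Let $T=\Sp_4(2^f)$ with $f\ge2$, and write $\Aut(T)=T\l\sigma\r$, where $\sigma$ is the standard graph-field automorphism of order $2f$. Then $\sigma$ induces an even permutation on the set $T$, and also on the cosets of $C_T(\theta)$ for each $\theta\in\l\sigma\r$ of prime order.
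\end{lemma}

\begin{proof}
Write $f=2^am$ with $m$ odd. Then $\tau=\sigma^m$ has the same sign as $\sigma$. Let $F_i$ be the number of fixed points of $\tau^{2^i}$, for $0\le i\le a+1$. The parity of $\tau$ is that of its number of nontrivial cycles, namely
\begin{equation}\label{Cycles}
\sum_{i=1}^{a+1}(F_i-F_{i-1})/2^i.
\end{equation}
This is even if $2^{i+2}$ divides $F_i$ for all $i$. Put $C_i=C_T(\tau^{2^i})$. Then $C_0=\Sz(2^m)$ and $C_i=\Sp_4(2^{2^{i-1}m})$ for $i\ge1$, so $|C_i|_2=2^{2^{i+1}m}$. This settles the action on $T$.

Let $\theta$ have prime order $\ell$. By the Lang--Steinberg theorem, the second action is the conjugation action on the elements of order $\ell$ in $T\theta$. So $F_i$ counts the elements of order $\ell$ in $C_i\theta$. If $\ell$ is odd, the same theorem gives $F_i=|C_i:C_{C_i}(\theta)|$. This has $2$-part $2^{2^{i+1}(m-m/\ell)}$, and we are done.

Let $\ell=2$. Then $F_{a+1}=|T:C_a|$, while for $i\le a$ the number $F_i$ counts the solutions of $t^2=1$ in $C_i$. There are $z^3-z^2+z$ solutions in $\Sz(z)$ and $z^6+z^4-z^2$ in $\Sp_4(z)$. Hence $(F_i)_2=2^{2^im}$ for all $i$, which suffices if $m\ge3$. If $m=1$, then $a\ge1$, and exactly two terms of \eqref{Cycles} are odd, those with $i=1$ and $i=2$.
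\end{proof}

\begin{lemma}\label{Sp4}
$T\ne\Sp_4(q)$, where $q=2^f\ge4$.
\end{lemma}

\begin{proof}
Suppose otherwise. As $X$ and $Y$ are not $H$-conjugate, $H\le T\l\sigma^2\r$, and the two groups are an extension field subgroup $\Sp_2(q^2)$ and an orthogonal subgroup $\Omega_4^-(q)$, in some order. By \cite[Table 8.14]{BHR}, up to $\Aut(T)$, the group $K$ is the stabilizer of a $1$-space, or $\O_4^\pm(q)$, or $C_T(\theta)$ with $\theta$ as in Lemma~\ref{Sign}. In the last case $\sigma$ is an even element of $W$, so $\sigma\in H$, a contradiction.

In the other cases $X$ and $Y$ have different orbit lengths on $\Ome$, contrary to $Y=X^g$. Indeed, if $K=\O_4^-(q)$, exactly one of them fixes a point. On $1$-spaces, $\Sp_2(q^2)$ is transitive and $\Omega_4^-(q)$ is not. If $K=\O_4^+(q)$, then $\Ome$ is the set of quadratic forms of plus type polarizing to the symplectic form, and $\Sp_2(q^2)$ is transitive with stabilizer $\O_2^+(q^2)$. Let $Q$ be the form fixed by $\Omega_4^-(q)$. The members of $\Ome$ are the forms $Q+(\,\cdot\,,a)^2$ for which $Q(a)$ has absolute trace $1$. The value $Q(a)$ is invariant, so $\Omega_4^-(q)$ has at least $q/2\ge 2$ orbits.
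\end{proof}

\begin{lemma}\label{O8}
$T\ne\POmega_8^+(q)$.
\end{lemma}

\begin{proof}
Suppose otherwise. Write $q=p^f$ with $p$ prime, and $\delta=(2,q-1)$. We use the description of the subgroups of $T$ in \cite{Kleidman}, see also \cite[Table 8.50]{BHR}. The group $\Aut(T)$ induces $\S_3$ on the three $8$-dimensional projective modules of $T$, and a reflection of one module interchanges the other two. (For even $q$, reflection means orthogonal transvection.) A subgroup $\Omega_7(q)$ is the stabilizer of a nonsingular point in one of these modules, which we call its {\it type}, and it acts on the other two by its spin representation.

We claim that the types of $X$ and $Y$ lie in different $H$-orbits. If not, then for some $h\in H$ the groups $A^h$ and $B$ fix nonsingular points $x$ and $y$ of the same module. As $H=A^hB$, the group $A^h$ is transitive on $y^H$. This is absurd, because some but not all points of $y^T$ are perpendicular to $x$.

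It follows that $H$, and hence $W$, is intransitive on the three modules. So no triality automorphism fixes the class of $K$. By \cite[Table I]{Kleidman}, we can choose one of the three modules, say $V$, so that $K$ is one of the following:
\begin{itemize}
\item[(1)] the stabilizer of a totally singular $3$-space;
\item[(2)] the stabilizer of a singular point, a nonsingular point, a nondegenerate $2$-space or, for odd $q$, a nondegenerate $3$-space;
\item[(3)] the stabilizer of an orthogonal decomposition into two $4$-spaces of minus type;
\item[(4)] the stabilizer of a frame, that is, an orthogonal decomposition into eight isometric $1$-spaces, with $q=p$ odd;
\item[(5)] a subfield subgroup $\Omega_8^-(q_0)$, with $q=q_0^2$;
\item[(6)] $\A_9$ with $q=2$, or $\A_{10}$ with $q=5$, where $V$ is the fully deleted permutation module.
\end{itemize}
In each case $K$ is normalized by a reflection of $V$, so $W$ fixes $V$ and interchanges the other two modules.

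\vskip0.1in
\noindent\underline{Case 1: one of $X$ and $Y$, say $X$, has type $V$.} Up to an automorphism of $X$, the map $x\mapsto x^g$ is the spin representation of $X$ on $V$.

In (1), the stabilizer $P$ in $X$ of a totally singular $3$-space of its $7$-dimensional module fixes a point of $\Ome$. On the spin module, $P$ has composition factors of dimensions $1,3,3,1$ and a $1$-dimensional socle. So $P^g$ fixes no $3$-space, a contradiction.

In the other cases choose an odd prime $r\ne p$ and $x\in K$ of order $r$ as follows. In (2) and (3) let $r$ be a primitive prime divisor of $q^4-1$, in (5) let it be one of $q_0^4-1$, and take $x$ with a $4$-dimensional fixed space. In (4) and (6) let $x$ be an $r$-cycle, where $r=5$ if $p\ne5$ and $r=3$ if $p=5$. As $x$ fixes nonsingular vectors of every norm, we may replace $K$ by a conjugate and assume $x\in X$. The eigenvalues of $x$ are $a^{\pm2},b^{\pm2},1,1,1,1$, where $a^r=b^r=1$ and $a\ne b^{\pm1}$. Up to a field automorphism, those of $x^g$ are $a^{\pm1}b^{\pm1}$, each taken twice. Thus $x^g$ fixes no nonzero vector.

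Except in (3), every element of order $r$ in $K$ fixes a nonzero vector. So $x^g$ has no fixed point on $\Ome$, whereas $x$ has one. In (3), $x$ fixes exactly one decomposition. The centralizer of $x^g$ in $\O(V)$ is $\GU_2(q^2)$, which preserves no such decomposition, so $x^g$ cannot fix exactly one. Either way we have a contradiction.

\vskip0.1in
\noindent\underline{Case 2: $X$ and $Y$ have the other two types.} By the claim, $H$ fixes all three modules. In particular, $H$ contains no reflection. It also preserves both families of totally singular $4$-spaces, so in (1) it is imprimitive on $\Ome$, which is not the case.

Suppose that $\Ome$ is the set of singular points. The stabilizer in $X$ of a highest weight line is a parabolic subgroup of index $(q+1)(q^2+1)(q^3+1)=n$. So $X$ is transitive with self-normalizing point stabilizer, and $C_{\Sym(\Ome)}(X)=1$. The group $W/T$ has order $2\delta^2f$ and is transitive on the $2\delta$ classes of irreducible subgroups $\Omega_7(q)$. Hence $|N_W(X)|=\delta f|X|=|\Aut(X)|$, and so $N_{\Sym(\Ome)}(X)\le W$. As $X^g$ is $W$-conjugate to $X$, we get $g\in W$, a contradiction.

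In the remaining cases we show that some reflection in $W$ is even on $\Ome$, and therefore lies in $H$. There are $\delta$ classes of reflections under $T$, each of size $R=q^3(q^4-1)/\delta$. If a class lies in $W$ and $\rho$ of its members fix a given point of $\Ome$, then each member has $n\rho/R$ fixed points. The values of $n$ and $\rho$ are given in Table~\ref{Refl}. The reflections counted are those in the nonsingular points of the subspace and of its perpendicular space in (2) and (3), those of the Weyl group of type $B_8$ in (4), those defined over the subfield in (5), and the transpositions in (6).

\begin{table}[ht]
\[\begin{array}{lll}\hline
K & n & \rho\\ \hline
\text{nonsingular point, $q$ even} & R & q^6\\
\text{$2$-space of type $\eta=\pm1$} & q^6(q^2+1)(q+\eta)(q^3+\eta)/2 & (q-\eta+q^5-\eta q^2)/\delta\\
\text{two $4$-spaces} & q^8(q^2-1)(q^6-1)/4 & 2q(q^2+1)/\delta\\
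\text{frame, $q\equiv\pm1\pmod 8$} & |T|/(2^6\cdot8!) & 64\\
\Omega_8^-(q_0) & q^3(q+1)(q^3+1)R & q_0^3(q^2+1)\\
\A_9 & 960 & 36\\
\A_{10} & |T|/|\A_{10}| & 45\\ \hline
\text{nonsingular point, $q$ odd} & R & 1+q^6\\
\text{$3$-space} & q^4(q^4+q^2+1)R & q^2+q^4\\
\text{frame, $q\equiv\pm3\pmod 8$} & |T|/(2^5\cdot8!) & 64\\ \hline
\end{array}\]
\caption{Reflections fixing a point of $\Ome$. In the last three rows both classes lie in $W$, and $\rho$ is the total for the two classes.}\label{Refl}
\end{table}

For odd $q$ we have $R_2=(q^2-1)_2$ and $|T|_2=(q^2-1)_2^4$. In the first seven rows, both $n$ and $n\rho/R$ are divisible by $4$, so the reflection is even. (In the second row, $n\rho/R=q^3(q^3+\eta)(q^4+\eta q^3+q^2+1)/2$.) In the last three rows, two reflections from different classes together have $n-n\rho/(2R)$ cycles of length two. This number is odd, so one of the two reflections is even.
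\end{proof}

\section{Subgroups $(b)$}

Suppose that Hypothesis~\ref{Hypo} holds with $H$ as in part (b) of Theorem~\ref{Reduction}. Then $N=T_1\times\cdots\times T_k$, where each $T_i$ is identified with $T$, and $W=N.(\Out(T)\times\S_k)$. By Lemma~\ref{Unique}, neither $A$ nor $B$ contains $N$, as otherwise $g\in W$.

For $X\le W$, let $X_i\le T$ be the projection of $X\cap N$ to $T_i$, and let $X_i^*\le\Aut(T)$ be the group induced on $T_i$ by $N_X(T_i)$. Thus $X_i\lhd X_i^*$. When $k=2$ we identify $\Ome$ with $T$. Then $W$ is generated by the inversion map $\iota$ and the pairs $(\alpha,\beta)\in\Aut(T)^2$ with $\alpha T=\beta T$, which act by $t\mapsto\alpha^{-1}t\beta$.

Our first lemma adapts the fact that a transitive group in product action has transitive components, see Praeger and Schneider \cite{PS}.

\begin{lemma}\label{Component}
For each $i$ we have $T\subseteq A_i^*B_i^*$. Moreover, if $P$ and $Q$ are nontrivial proper subgroups of $T$ normalized by $A_i^*$ and $B_i^*$ respectively, then $P$ and $Q$ are not conjugate under $H_i^*$.
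\end{lemma}

\begin{proof}
The group $\{(a,b)\in A\times B\mid aN=bN\}$ acts on the set $N$ by $x\mapsto a^{-1}xb$, and is transitive because $N\subseteq AB$. It permutes the subsets $N(j,t)=\{x\in N\mid x_j=t\}$. Let $\mathcal O$ be the orbit of $N(i,1)$, and let $J$ be the set of indices $j$ occurring in $\mathcal O$. The set of $x\in N$ with $N(j,x_j)\in\mathcal O$ for all $j\in J$ is nonempty and invariant, so it equals $N$. Hence for each $t\in T$ some pair $(a,b)$ maps $N(i,1)$ to $N(i,t)$. Then $a$ and $b$ normalize $T_i$, and $a^{-1}b$ induces $t$ on it. This proves the first statement.

Suppose $P^h=Q$ with $h\in N_H(T_i)$. The same argument applies to $H=A^hB$ and gives $T\subseteq(A^h)_i^*B_i^*$. So $T$ normalizes $Q$, a contradiction.
\end{proof}

\begin{lemma}\label{Proper}
If $k=2$, then $A_1,A_2,B_1,B_2$ are proper subgroups of $T$.
\end{lemma}

\begin{proof}
We first observe that no coset of $T$ in $\Aut(T)$ is contained in the union of an $\Aut(T)$-class and its inverse. If $T$ is of Lie type in characteristic $p$, then the elements of the coset normalize on average one Sylow $p$-subgroup of $T$. However, the coset contains a product of diagonal, field and graph automorphisms, which normalizes two opposite Sylow $p$-subgroups. If $T$ is $\A_m$ with $m\ge7$, a sporadic group or the Tits group, then each coset contains elements of different orders.

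The subgroups of $H$ isomorphic to $T$ are $T_1$, $T_2$ and the groups $D_\alpha=\{(t,t^\alpha)\mid t\in T\}$ with $\alpha\in\Aut(T)$. The first two are regular on $\Ome$. No $D_\alpha$ is transitive, since otherwise $T\alpha^{-1}$ would be a single $T$-class.

Suppose, without loss of generality, that $A_1=T$. By Goursat's lemma, $A$ has a normal subgroup $D\cong T$, and then $D^g\lhd B$. If $D$ is regular, then $D,D^g\in\{T_1,T_2\}$. As $T_1$ and $T_2$ are the centralizers of each other in $\Sym(\Ome)$, this gives $g\in W$, a contradiction. Hence $D=D_\alpha$ and $D^g=D_\beta$ for some $\alpha,\beta$. Now $A$ is transitive on the $H$-conjugates of $D_\beta$, which include $D_\gamma$ for all $\gamma\in\beta T$. A pair $(x,y)$ maps $D_\gamma$ to $D_{x^{-1}\gamma y}$, and $\iota$ maps it to $D_{\gamma^{-1}}$. So the normalizer of $D_\alpha$ preserves $\alpha^{-1}\gamma$ up to conjugacy and inversion. The coset $\alpha^{-1}\beta T$ now contradicts our observation.
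\end{proof}

\begin{lemma}\label{Intrans}
Neither $A$ nor $B$ is transitive on $\{T_1,\dots,T_k\}$.
\end{lemma}

\begin{proof}
By symmetry, suppose that $A$ is transitive, so that the groups $A_i$ are isomorphic. We begin with a count similar to \cite[Lemma 3.5]{GLX19}. Since $|H|$ divides $|A|^2$, the order $|N|$ divides $|A\cap N|^2|H/N|$. Let $r\in\pi(T)$ and write $(k!)_r=r^e$. Proposition~\ref{Primes}(i) gives
\begin{equation}\label{Count}
|A\cap N|_r^2>|T|_r^{k-1-e}.
\end{equation}
As $e\le k-1$, it follows that $\pi(A_1)=\pi(T)$.

Now let $r$ be the largest prime in $\pi(T)$, so $r\ge5$ and $e<k/4$. Put $S=T$ if $A_1=T$, and otherwise let $S$ be the composition factor of $A_1$ given by Proposition~\ref{Primes}(ii). Let $\mu$ be the multiplicity of $S$ as a composition factor of $A\cap N$. Every composition factor of $A\cap N$ is one of $A_1$, so $|A\cap N|_r\le|T|_r^\mu$. By \eqref{Count},
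\[\mu\ge(k-e)/2>3k/8>e.\]

Assume first that $A_1=T$. Then $k\ge3$ by Lemma~\ref{Proper}. By Scott's lemma, $A\cap N$ is a product of $\mu$ full diagonal subgroups whose supports form an $A$-invariant partition of $\{1,\dots,k\}$. As $N\not\le A$, we get $\mu=k/2\ge2$, so this is a partition into pairs. The group $(A\cap N)^g\cong T^\mu$ is minimal normal in $B$, and it lies in $N$ because $\mu>e$. The supports of its simple factors are disjoint and are permuted transitively by $B$. So $B$ preserves a partition into pairs or a subset of size $k/2$. The former contradicts Lemma~\ref{Orbit}. The latter makes $A$ transitive on subsets of size $k/2$, although some of these contain one of its pairs and some do not.

Therefore $A_1<T$. Since $B\cong A$ and $\mu>e$, the group $S$ is a composition factor of $B\cap N$, and hence of some $B_i$, say $B_1$. The groups $A_1^*$ and $B_1^*$ normalize nontrivial proper subgroups of $T$, so neither contains $T$. By Lemma~\ref{Component} and Proposition~\ref{Primes}(iv), the pair $(T,S)$ is in \eqref{Pairs}, and $H_1^*$ is intransitive on the subgroups of $T$ isomorphic to $S$.

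Now $H_1^*$ contains every $\alpha\in\Aut(T)$ whose coordinatewise action on $\Ome\cong T^{k-1}$ is even. If $k\ge3$, this holds for all $\alpha$, as $|T|$ is even. So $k=2$. All elements of $\Aut(T)'$ are even, which excludes $\POmega_8^+(q)$. Lemma~\ref{Sign} excludes $\Sp_4(2^f)$. An outer involution of $\M_{12}$ fixes $120$ of the $95040$ elements and is even, which excludes $\M_{12}$.

This leaves $T=\A_6$, with $G=\A_n$ and $H_1^*=\S_6$. Here $9$ divides $|A\cap N|$, so $A^\infty=A_1\times A_2\cong\A_5^2$. Hence $B^\infty=Q_1\times Q_2$ with $\A_5\cong Q_i\le T_i$. As $T$ has $45$ involutions, $\iota$ is odd. So an element of $A$ interchanging $T_1$ and $T_2$ has the form $(\alpha,\beta)\iota$ with $\alpha\notin\S_6$, and $A_1,A_2$ lie in different $T$-classes. By Lemma~\ref{Component}, so do $A_i$ and $Q_i$. Thus $B^\infty$ is $W$-conjugate to $A^\infty$, and $|N_W(A^\infty)|=4\cdot60^2$.

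The group $A^\infty$ is transitive on $\Ome$, with point stabilizer a diagonal subgroup $D$ of order $10$. The stabilizer of $D$ in $\Aut(A^\infty)=\S_5\wr\S_2$ has order at most $40$. So the normalizer of $A^\infty$ in $\Sym(\Ome)$ has order at most $360\cdot40=4\cdot60^2$, and lies in $W$. It follows that $g\in W$, a contradiction.
\end{proof}

\begin{lemma}\label{Diagonal}
Part $(b)$ of Theorem~$\ref{Reduction}$ does not occur.
\end{lemma}

\begin{proof}
By Lemmas~\ref{Sym} and \ref{Intrans}, $k=2$ and $H$ normalizes $T_1$ and $T_2$. Thus $G=\A_n$, the group $H=N.\Out(T)$ consists of all the pairs $(\alpha,\beta)$, and $\iota$ is odd. By \cite[Lemma 3.3]{CCGLPX}, this happens only if $T$ is $\PSL_3(q)$ with $q\equiv3\pmod4$, $\PSU_3(q)$ with $q\equiv1\pmod4$, $\M_{11}$ or $\A_7$.

For $i=1,2$ we have $\Aut(T)=A_i^*B_i^*$, and by Lemma~\ref{Proper} neither factor contains $T$. Apply the classification of maximal factorizations \cite{LPS90} to \eqref{Reduced}. For $T=\PSL_3(q)$, with $q=p^f$, one factor meets $T$ inside the normalizer of a Singer cycle, and the other inside a maximal parabolic subgroup. For $T=\PSU_3(q)$ we get $q=5$, and the factors meet $T$ inside $\A_7$ and a parabolic subgroup.

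Let $r$ be a primitive prime divisor of $p^{3f}-1$ for $\PSL_3(q)$, let $r=11$ for $\M_{11}$, and let $r=7$ otherwise. Exactly one of $A_i^*$ and $B_i^*$ has order divisible by $r$. Since $r$ divides $|A|=|B|$, we may assume that $r$ divides $|A_1^*|$ and $|B_2^*|$, but not $|A_2^*|$ or $|B_1^*|$.

\vskip0.1in
\noindent\underline{$T=\PSL_3(q)$.} The orders of $A_1^*$ and $B_2^*$ divide $6f(q^2+q+1)$, where $f$ is odd. Hence so do the indices of $A_2^*\cap T$ and $B_1^*\cap T$ in $T$. These indices are therefore divisible by neither $q+1$ nor $q^2$, and so neither subgroup fixes both a point and a line. Each fixes a point or a line, so $A_2^*$ and $B_1^*$ lie in ${\rm P\Gamma L}_3(q)$. Then $AB$ does not map onto $\Out(T)$, a contradiction.

\vskip0.1in
\noindent\underline{$T=\PSU_3(5)$.} In \eqref{Reduced} we have $|L:T|\le2$, and the factor of order divisible by $7$ is transitive on the $126$ isotropic points. So $A_1^*\cap T$ and $B_2^*\cap T$ are subgroups of $\A_7$ of order divisible by $63$, and hence are isomorphic to $\A_7$. The images of $A$ and $B$ in $\Out(T)\cong\S_3$ then have order at most $2$, a contradiction.

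\vskip0.1in
In the last two cases we use the fact that all elements of $g\iota N$ are odd, together with two observations.
\begin{itemize}
\item[(I)] If a nonabelian simple group $Q$ is semiregular with an even number $m$ of orbits, then its normalizer in $\Sym(\Ome)$ consists of even permutations. Indeed, it is generated by $Q\wr\S_m$ and by $\Aut(Q)$ acting in the same way on all $m$ orbits.
\item[(II)] Let $P\times Q\le N$ be regular with $|Q|$ even, and let $y\in\Sym(\Ome)$ normalize $P$ and $Q$ and fix a point. Then $y$ acts on $\Ome$ as it does on $P\times Q$. So $y$ is even if it induces an even permutation of the set $Q$. Inner automorphisms always do so.
\end{itemize}

\vskip0.1in
\noindent\underline{$T=\M_{11}$.} Here $H=N$. If $A_1\cong\PSL_2(11)$, then $Q=A_1\times1\le A$ and $Q^g\le T_2$. As $T$ has one class of such subgroups, some element of $g\iota N$ normalizes $Q$. This contradicts (I), since $Q$ has $12$ orbits. The same applies to $B_2$.

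Thus $|A_1|$ and $|B_2|$ divide $55$, and each of $A_2,B_1$ is $\M_{10}$ or $\M_9.2$. By Goursat's lemma, $A=A_1\times A_2$ and $B=B_1\times B_2$. Since $A\cong B$, the groups $A_1,A_2$ are $T$-conjugate to $B_2,B_1$ respectively, and some $y\in g\iota N$ normalizes $A$. Let $Q=A_2$, and let $P\le A_1$ have order $|T:Q|$. Both are characteristic in $A$, and $P\times Q$ is regular, so we may take $y$ to fix a point. All automorphisms of $\M_9.2$ are inner. The group $\Out(\M_{10})$ is generated by a transposition of $\S_6$, which fixes $24$ of the $720$ elements of $\M_{10}$ and so is even. By (II), $y$ is even, a contradiction.

\vskip0.1in
\noindent\underline{$T=\A_7$.} By symmetry we may assume $A\not\le N$. Then $A_1^*$ is a transitive proper subgroup of $\S_7$ not contained in $\A_7$, so $A_1^*\le\AGL_1(7)$. Thus $A$ has a normal subgroup $P\le T_1$ of order $7$. Then $P^g\le T_2$ is normal in $B$, so $B_2^*\le\AGL_1(7)$ too. Consequently $A_2^*$ and $B_1^*$ are intransitive subgroups of $\S_7$ of order divisible by $120$. Neither is $\PGL_2(5)$ acting on six points, for the factorization would then be exact although both factors contain $6$-cycles. So $Q=A^\infty\le T_2$ and $Q^g\le T_1$ are natural subgroups $\A_5$ or $\A_6$. Hence some $y\in g\iota N$ normalizes both $P$ and $Q$.

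If $Q=\A_5$, then $Q$ has $42$ orbits, contrary to (I). So $Q=\A_6$, the group $P\times Q$ is regular, and we may take $y$ to fix $1\in\Ome$. The stabilizers of this point in $A$ and in $A^y\le H$ have even order. Both lie in
\[\{(z,z)\mid z\in N_{\S_7}(P)\cap N_{\S_7}(Q)\},\]
which is cyclic of order $6$. So $y$ centralizes its involution $(z,z)$, where $z$ is a product of three disjoint transpositions. An exceptional automorphism of $\S_6$ centralizes no such element, so $y$ acts on $Q$ as an element of $\S_6$. A transposition fixes $24$ of the $360$ elements of $Q$ and so is even on $Q$. By (II), $y$ is even, a final contradiction.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Thm-1}.} If $s\ge2$, then Hypothesis~\ref{Hypo} holds and $G_v$ satisfies part (a) or (b) of Theorem~\ref{Reduction}. Lemmas~\ref{Sp4} and \ref{O8} exclude part (a), and Lemma~\ref{Diagonal} excludes part (b).\qed

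\section{Groups of Lie type}

In this section we work with the simple socle itself.

\begin{hypothesis}\label{Hypo-2}
Let $T$ be a nonabelian simple group, and let $\Ga$ be a connected $T$-vertex-transitive $(T,s)$-arc-transitive digraph of valency $d\ge3$, with $s\ge3$. Take an $s$-arc $v_0\to\cdots\to v_s$ and $g\in T$ with $v_i^g=v_{i+1}$ for $i<s$. Put $X_j=T_{v_0\dots v_j}$, $H=X_0$, $B=X_1$ and $A=B^{g^{-1}}$.
\end{hypothesis}

By Lemma~\ref{Basic}, $H$ is not almost simple, and
\begin{equation}\label{Chain}
X_{j-1}=X_j^{g^{-1}}X_j\quad(1\le j<s),\qquad\text{whence}\qquad\l X_j,g\r=T\quad(0\le j<s).
\end{equation}

Groups of bounded rank are handled by linearizing the chain $X_0>X_1>\cdots>X_s$. No knowledge of their maximal subgroups is needed.

\begin{lemma}\label{Linear}
Let $U$ be a $T$-module of dimension $m$ over a field. If some $H$-invariant subspace of $U$ is not $T$-invariant, then $s<m^2$.
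\end{lemma}

\begin{proof}
Let $E_j$ be the subalgebra of $\End(U)$ spanned by $X_j$. For $j<s$ we have $E_{j+1}\subseteq E_j\cap E_j^g$. Suppose $E_{j+1}=E_j$. Then $E_j$ is normalized by $g$ and $X_j$, and hence by $T$. The elements of $T$ with image in $E_j$ form a normal subgroup containing $X_j\ne1$, so they are all of $T$. Then every $H$-invariant subspace is $T$-invariant, a contradiction. Hence $E_0>E_1>\cdots>E_s\ne0$.
\end{proof}

Let $T\le\PGL_n(F)$ be irreducible, where $F$ is algebraically closed. Then $T$ acts by conjugation on the algebra $E$ of $n\times n$ matrices. For $X\le T$, let $E(X)$ be the subalgebra spanned by the preimage of $X$ in $\GL_n(F)$. As in the last proof,
\begin{equation}\label{Span}
\text{if $E(X)$ is $T$-invariant, then $X=1$ or $E(X)=E$.}
\end{equation}

\begin{lemma}\label{Bounded}
In this situation, $s$ is bounded by a function of $n$.
\end{lemma}

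\begin{proof}
Let $N$ be a minimal normal subgroup of $H$. If $E(N)\ne E$, then $s<n^4$ by \eqref{Span} and Lemma~\ref{Linear}. So assume $E(N)=E$. Each element of $C_H(N)$ lifts to a common eigenvector of $N$ in $E$. Distinct elements give distinct linear characters of $N$, because the centre of $E$ consists of scalars. Hence $|C_H(N)|\le n^2$, and $C_H(N)=1$ if $N$ is perfect. If $N$ is abelian, then $d^s\le|H|\le n^2\cdot(n^2)!$.

Otherwise $N=S_1\times\cdots\times S_t$ with $S_i$ nonabelian simple, and $t\ge2$ as $H$ is not almost simple. The algebras $E(S_i)$ are noncommutative and centralize one another. So they are proper, the algebras $E(S_1\cdots S_i)$ increase strictly with $i$, and $t\le n^2$. We may assume $|T|>t!$, since otherwise $s$ is bounded.

Let $U$ be the space of homogeneous polynomials of degree $t$ on $E$, and let $I$ consist of those vanishing on $E(S_1)\cup\cdots\cup E(S_t)$. Then $I$ is $H$-invariant, and products of linear forms show that its zero set is exactly this union. If $I$ were $T$-invariant, then $T$ would permute the spaces $E(S_i)$, and would fix each of them as $|T|>t!$. This contradicts \eqref{Span}. So Lemma~\ref{Linear} applies to $U$.
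\end{proof}

For large rank we follow \cite{PWY} in comparing $d^s$ with $|H|$ one prime at a time.

\begin{lemma}\label{Index}
\begin{itemize}
\item[(i)] There is an absolute constant $\varepsilon\in(0,1/2]$ such that, for every simple group $S$ of Lie type and every $X<S$, some $r\in\pi(S)$ satisfies $|S:X|_r\ge|S|_r^\varepsilon$.
\item[(ii)] Let $S$ be a nonabelian composition factor of a linear, unitary, symplectic or orthogonal group with natural module $\mathbb F_Q^b$. Then $|\GL_b(Q)|_r\le|S|_r^{40}$ for all $r\in\pi(S)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We may assume $\pi(X)=\pi(S)$ and ignore finitely many $S$, so Proposition~\ref{Primes}(iii) applies. If $m=2$, let $r$ be the characteristic; then $|S|_r=q^4$ and $|S:X|_r\ge q$. If $m\ge4$, let $r$ be a primitive prime divisor of $q^m-1$; then $|S|_r=(q^m-1)_r^2\le|S:X|_r^2$.

(ii) This is immediate from the order formulae if $r$ divides $Q$. Otherwise let $e$ be the order of $Q$ modulo $r$, and put $j=\lfloor b/e\rfloor$ and $x=(Q^{2e}-1)_r$. Then $|\GL_b(Q)|_r\le x^j(j!)_r\le x^{2j}$. In the order formula for $S$, at least $\lfloor j/2\rfloor-1$ factors have $r$-part at least $x^{1/2}$, and the denominator has $r$-part at most $x$. So $|S|_r\ge x^{j/4-2}$. The formula also gives $|S|_r\ge x^{1/2}$, since $r\in\pi(S)$. Hence $x^{2j}=(x^{j/4-2})^8x^{16}\le|S|_r^{40}$.
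\end{proof}

\begin{lemma}\label{Layer}
Let $N\lhd H$ satisfy the hypotheses of Lemma~$\ref{Unique}$, with $S$ of Lie type. Suppose that $|H|_r\le|S|_r^{ct}$ for all $r\in\pi(S)$, and that for one of $A$ and $B$, all orbits on the $t$ components of $N$ have length at least $t/4$. Then $s\le4c/\varepsilon$.
\end{lemma}

\begin{proof}
Say the orbit condition holds for $A$. If $N\le A$, then $N^g=N$ by Lemma~\ref{Unique}, contrary to Lemma~\ref{Basic}(iii). So $A$ has an orbit of components, of length $t_1$ say, whose product $N_1$ is not contained in $A$. As $N_1$ is perfect, the image of $A\cap N_1$ in $N_1/Z(N_1)\cong S^{t_1}$ is proper. Either its projections are isomorphic proper subgroups of $S$, or by Scott's lemma it is isomorphic to $S^j$ with $j\le t_1/2$. In both cases some $r\in\pi(S)$ satisfies $|N_1:A\cap N_1|_r\ge|S|_r^{\varepsilon t_1}$. This index equals $|AN_1:A|$ and so divides $d$. Thus $|S|_r^{s\varepsilon t/4}\le d_r^s\le|H|_r\le|S|_r^{ct}$.
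\end{proof}

\begin{lemma}\label{Large}
There are absolute constants $n_0$ and $s_0$ with the following property. Suppose that $T$ is a symplectic, unitary or orthogonal group whose natural module $V$ has dimension $n\ge n_0$, and that $\Ga$ is $G$-vertex-primitive for some $G$ with socle $T$. Then $s\le s_0$.
\end{lemma}

\begin{proof}
Let $p$ be the characteristic, and take $n_0$ large. We apply Aschbacher's theorem to $G_v$, with the classes $\mathcal C_1,\dots,\mathcal C_8,\mathcal S$ and the structure of $H=T\cap G_v$ as in \cite[Theorem 1.2.1 and Chapter 4]{KL}. In the classes $\mathcal C_5$, $\mathcal C_8$ and $\mathcal S$, and for the stabilizer of a nonsingular point of an orthogonal space in characteristic $2$, the group $H$ is almost simple. This is impossible, and the following cases remain.

\vskip0.1in
\noindent\underline{Case 1: $H$ is the stabilizer of a totally singular subspace.} Regard the vertices as subspaces, and put $v=v_0$, $w=v_1$ and $u=v^{g^{-1}}$. The group $H$ is transitive on the subspaces of $v$ of each dimension. We have $\dim(u\cap v)=\dim(v\cap w)$ and
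\[\dim(v\cap u^\perp)=\dim(u\cap v^\perp)=\dim(v\cap w^\perp).\]
By Lemma~\ref{Orbit}, $u\cap v=0$, and $v\cap u^\perp=v\cap w^\perp$ is $0$ or $v$. In the first case $u$ and $w$ lie in one orbit of the unipotent radical of $H$, contrary to Lemma~\ref{Orbit}. In the second case $u+v$ and $v+w=(u+v)^g$ are totally singular subspaces that contain $v$ and lie in one $T$-orbit, and hence in one $H$-orbit. By Lemma~\ref{Orbit} they are equal and are fixed by $\l H,g\r=T$, which is absurd.

\vskip0.1in
\noindent\underline{Case 2: at most two classical factors.} Here $H$ stabilizes a nondegenerate subspace, a pair of complementary totally singular subspaces, or a pair of similar but nonisometric orthogonal summands, or $G_v$ lies in $\mathcal C_3$ or $\mathcal C_4$.

Suppose first that $H$ has type $\GU_1(q^n)$, with $n$ prime. Let $r$ be a primitive prime divisor of $q^{2n}-1$. Then $H$ has a unique subgroup of order $r$. It lies in both $A$ and $B$ and so is normalized by $g$, a contradiction.

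Otherwise, take the classical factor of largest dimension, and of largest order if the dimensions agree. Let $\mathbb F_Q^b$ be its natural module. As $n$ is large, this factor has a nonabelian composition factor $S$. Let $N$ be the product of the $t\le2$ components of $H$ with simple quotient $S$. Each nonabelian composition factor of $H/N$ has order at most $|S|$ and is not isomorphic to $S$, so $S$ is not a section of $H/N$. Also $|H|$ divides $\ell|\GL_b(Q)|^2$ for some prime $\ell$. By Lemma~\ref{Index}(ii), Lemma~\ref{Layer} applies with $c=81$.

\vskip0.1in
\noindent\underline{Case 3: wreath products with insoluble base.} Here $G_v$ lies in $\mathcal C_2$ or $\mathcal C_7$ and has type $L\wr\S_k$, where $L$ is an insoluble classical group with natural module $\mathbb F_Q^b$. The base group provides a normal product $N$ of $t=k$ or $2k$ components, the latter when $L$ has type $\O_4^+$. The group $H_0/N$ in Lemma~\ref{Unique} is soluble. If $k\ge3$, then $A$ or $B$ is transitive on the $k$ factors by Lemma~\ref{Sym}, while if $k=2$ then $t\le4$. Finally, $|H|$ divides $|\GL_b(Q)|^kk!$. So Lemma~\ref{Layer} applies with $c=41$.

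\vskip0.1in
\noindent\underline{Case 4: wreath products with soluble base.} This occurs only in $\mathcal C_2$. So $H$ stabilizes a decomposition $V=V_1\perp\cdots\perp V_k$ with $\dim V_i\le4$ and $k\ge7$, and induces at least $\A_k$ on the summands, with soluble kernel. By \eqref{Chain}, Lemma~\ref{Sym} and induction, both $X_j$ and $X_j^{g^{-1}}$ induce at least $\A_k$ for $1\le j<s$. The soluble radical of each of these groups is therefore its kernel on the summands. Writing $R_j$ for the soluble radical of $X_j$, we obtain $R_{j+1}\le R_j\cap R_j^g$ for $j\le s-2$.

Extend scalars to an algebraic closure $F$. Each $E(R_j)$ lies in $D=\bigoplus_i\End(V_i\otimes F)$, which has dimension at most $16k$. If $E(R_{j+1})=E(R_j)$ with $j\le s-2$, then this algebra is normalized by $\l X_j,g\r=T$. So $R_j=1$ by \eqref{Span}, and $d=|X_j:X_{j+1}|\le2$, a contradiction. Thus
\[E(R_0)>E(R_1)>\cdots>E(R_{s-1})>0\]
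is a chain of submodules of $D$ for the group $Y=X_{s-1}^\infty$. It remains to bound the composition length of this module.

Every nontrivial quotient of $Y$ has $\A_k$ as a composition factor. So for $r\in\{3,5\}\setminus\{p\}$ it has an $r$-subgroup that needs at least $\lfloor k/5\rfloor\ge k/10$ generators. A finite $r$-subgroup of $\GL_e(F)$ is monomial, and so needs at most $2e$ generators. Hence each nontrivial composition factor of $D$ has dimension at least $k/20$, and there are at most $320$ of them.

Next, every positive even integer is a sum of two positive integers prime to $p$. So $\A_k$ contains a $p'$-element with at most three cycles, counting fixed points. Lift it to a $p'$-element of $Y$. This element is semisimple, and its fixed space on $D$ has dimension at most $3\cdot16$. So there are at most $48$ trivial composition factors, and $s\le368$.

\vskip0.1in
\noindent\underline{Case 5: $G_v$ lies in $\mathcal C_6$.} Here $n=\ell^m$ with $\ell$ prime, and $H$ has an elementary abelian normal subgroup $R$ of order $\ell^{2m}$. The quotient $H/R$ is $\Sp_{2m}(\ell)$, $\Omega^\pm_{2m}(2)$ or $\O^\pm_{2m}(2)$, acting naturally on $R$. Its derived group $L/R$ is quasisimple, with simple quotient $S$ say, and $|H|$ divides $|S|^4$.

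If $X_2\cap L$ does not map onto $S$, then $d_r^2\ge|S|_r^\varepsilon$ for some $r\in\pi(S)$, and $s\le8/\varepsilon$. Otherwise $L\le X_2R$. By irreducibility, $X_j\cap R$ is then $1$ or $R$ for $j=1,2$. So both $d$ and $d^2$ lie in $\{1,2,|R|,2|R|\}$, which is impossible as $d\ge3$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{Thm-2}.} By \cite[Corollary 1.6]{GX18}, it suffices to bound $s$ for a $G$-vertex-primitive $(G,s)$-arc-transitive digraph $\Ga$ with $G$ almost simple. Let $T=\soc(G)$, and assume $s\ge4$. Then $\Ga$ is connected, has valency at least $3$ by \cite[Lemma 2.13]{GLX19}, and is $(T,s-1)$-arc-transitive by \cite[Corollary 2.11]{GX18}. So Hypothesis~\ref{Hypo-2} holds with $s-1$ in place of $s$.

The group $T$ is not alternating by Theorem~\ref{Thm-1}, and is not linear by \cite[Theorem 1.2]{GLX19}. If $T$ is a classical group of dimension at least $n_0$, then Lemma~\ref{Large} bounds $s$. Every remaining simple group has a faithful irreducible projective representation of absolutely bounded degree, and Lemma~\ref{Bounded} bounds $s$.\qed

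\end{document}
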